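\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Maximal Displacement by Comparison]{On the Maximal Displacement
of a Critical Branching Random Walk: A Proof by Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Lalley and Shao
that the all-time maximum $M$ of a critical, driftless branching random
walk satisfies $P\{M\geq x\}\sim 6\eta^{2}/(\sigma^{2}x^{2})$, where
$\eta^{2}$ and $\sigma^{2}$ are the variances of the step and offspring
distributions. The proof traps the tail of $M$ between translates of
functions $c/x^{2}$, using concavity and dominated convergence. Besides
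finiteness of the two variances, it requires only that the right tail
of the step distribution be $o(x^{-4})$. We also show that this last
condition is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Differential equations have been the basic tool for studying the
extremes of branching Brownian motion since McKean's paper
\cite{mckean}. In the \emph{critical} case the population dies out, and
so there is a rightmost point $M$ that it ever visits. If particles
branch at rate $1$ with offspring generating function $f$, then the
tail $u(x)=P\{M\geq x\}$ solves
\begin{equation}\label{eq:ode}
  \tfrac12 u''=f(1-u)-(1-u) \qquad\text{on } (0,\infty).
\end{equation}
For small $u$ the right side is close to $\sigma^{2}u^{2}/2$, where
$\sigma^{2}$ is the offspring variance. Sawyer and Fleischman
\cite{sawyer-fleischman} integrated \eqref{eq:ode} and found that
$u(x)\sim 6/(\sigma^{2}x^{2})$. For branching random walk,
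\eqref{eq:ode} is replaced by a nonlocal equation that cannot be
integrated in this way. Kesten \cite{kesten} pointed out this obstacle,
and Lalley and Shao \cite{lalley-shao} overcame it.

The purpose of this paper is to give a simpler proof of the
Lalley--Shao theorem. We use their model, but allow real-valued steps.
The process starts with one particle at the origin, and in every
generation each particle, independently of the others,
\begin{enumerate}
\item[(A)] takes a step distributed as a real random variable $X$; and
  then
\item[(B)] is replaced at its new location by $k$ children with
  probability $p_{k}$, independently of the step.
\end{enumerate}
The \emph{maximal displacement} $M$ is the largest position at which a
particle is born, the initial particle counting as born at $0$.

\begin{thm}\label{thm:main}
Let the offspring distribution have mean $1$ and variance
$\sigma^{2}\in(0,\infty)$, and let $EX=0$ and
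$EX^{2}=\eta^{2}\in(0,\infty)$. If
\begin{equation}\label{eq:tail}
  \lim_{x\to\infty}x^{4}P\{X>x\}=0,
\end{equation}
then
\begin{equation}\label{eq:main}
  \lim_{x\to\infty}x^{2}P\{M\geq x\}=C:=\frac{6\eta^{2}}{\sigma^{2}}.
\end{equation}
\end{thm}

\begin{remark}
Theorem~1 of \cite{lalley-shao} is the special case in which $X$ is
integer-valued, $E|X|^{r}<\infty$ for some $r>4$, and
$\sum k^{3}p_{k}<\infty$. Condition \eqref{eq:tail} then follows from
Markov's inequality.
\end{remark}

The whole proof is in section~\ref{sec:main}. The only fact about
branching processes that it quotes is that a critical Galton--Watson
process with positive variance dies out almost surely
(\cite{athreya-ney}, ch.~1).

The statement of Theorem~\ref{thm:main} is known, but the earlier
proofs that we are aware of all pass through a continuum limit. Lalley
and Shao represent the tail of $M$ by a discrete Feynman--Kac formula,
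extract subsequential scaling limits, identify them using the
invariance principle, overshoot estimates and Kac's theorem, and then
deduce \eqref{eq:main} from the resulting ratio limit theorem. Their
method has been extended to branching L\'evy processes by Hou, Jiang,
Ren and Song \cite{hjrs}, and to weaker moment hypotheses by Zhang
\cite{zhang} and Leh\'ericy \cite{lehericy}. In particular,
Theorem~\ref{thm:main} is contained in \cite{lehericy}. Aurillard and
Mourichoux \cite{aurillard-mourichoux} have given a different proof,
which also covers stable branching, based on Marzouk's scaling limit
theorem for discrete snakes \cite{marzouk}. Hou and Zhu \cite{hou-zhu}
treat all dimensions by way of super-Brownian motion.

Our argument stays with the discrete equation. As in
\cite{lalley-shao}, the starting point is that the tail of $M$
satisfies $u=Tu$ on $(0,\infty)$, for a nonlinear convolution operator
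$T$. We show that $T$ obeys a comparison principle, and that for large
$x$ it increases the function $c/x^{2}$ if $c<C$ and decreases it if
$c>C$. A translation then takes care of small $x$ without changing the
asymptotics. Since the only function that is expanded in $x$ is
$c/x^{2}$, no regularity estimate for $u$ is needed, and neither is any
limit theorem for random walks.

The idea is borrowed from the theory of differential equations.
Comparison with explicit barriers for equations such as
$\Delta u=u^{2}$ goes back to Keller \cite{keller} and Osserman
\cite{osserman}, and is standard for super-Brownian motion
\cite{legall}. That a monotone discrete equation need only be tested on
smooth functions is the principle behind the convergence theorem of
Barles and Souganidis \cite{barles-souganidis}, and monotone schemes
have been applied to other distributional recursions in \cite{hipster}.
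No result of these works is used below.

How far can \eqref{eq:tail} be relaxed? A heuristic argument in
\cite{lalley-shao} indicates that $4-\varepsilon$ moments do not
suffice, and the minimality of \eqref{eq:tail} is discussed in
\cite{lehericy}. Its two-sided version is the condition of Janson and
Marckert \cite{janson-marckert} for the convergence of discrete snakes.
In section~\ref{sec:complements} we prove the following converse, and
also show that the proof of Theorem~\ref{thm:main} allows dependence
between reproduction and dispersal.

\begin{prop}\label{prop:converse}
Under the mean and variance hypotheses of Theorem~\ref{thm:main},
relation \eqref{eq:main} implies \eqref{eq:tail}.
\end{prop}

\section{Maximal Displacement: Proof of
Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The Convolution Equation}

Let $f(s)=\sum_{k\geq0}p_{k}s^{k}$ and, following \cite{lalley-shao},
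set
\[
  Q(s)=1-f(1-s) \quad\text{and}\quad h(s)=s-Q(s)
  \qquad\text{for } 0\leq s\leq1.
\]
The function $Q$ is nondecreasing and concave, with $Q(0)=0$. Since
$f(1)=f'(1)=1$, Taylor's theorem gives $h(s)=s^{2}f''(\xi)/2$ for some
$\xi\in(1-s,1)$. On $(0,1]$ the function $f''$ is positive, continuous
and nondecreasing, with $f''(1)=\sigma^{2}$. Hence
\begin{equation}\label{eq:h}
  0<h(s)\leq\tfrac12\sigma^{2}s^{2}\quad\text{for } 0<s\leq1,
  \qquad
  h(s)\sim\tfrac12\sigma^{2}s^{2}\quad\text{as } s\to0.
\end{equation}
For measurable $\phi:\R\to[0,1]$ define
\[
  T\phi(x)=E\,Q(\phi(x-X)).
\]
Note that $T$ commutes with translations.

Let $u(x)=P\{M\geq x\}$. This function is nonincreasing, equals $1$ on
$(-\infty,0]$, and tends to $0$ at $+\infty$ because the process dies
out. For $x>0$, the event $\{M<x\}$ occurs exactly when every child of
the initial particle starts a branching random walk whose own maximal
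displacement is less than $x-X$, where $X$ is the first step. Given $X$
and the number $k$ of children, this has probability $(1-u(x-X))^{k}$.
Averaging gives the convolution equation of \cite{lalley-shao}:
\begin{equation}\label{eq:fund}
  u(x)=Tu(x)\qquad\text{for } x>0.
\end{equation}

\subsection{A Comparison Principle}

\begin{lem}\label{lem:comparison}
Let $\phi,\psi:\R\to[0,1]$ be measurable and let $a\in\R$. Suppose that
$\phi\leq\psi$ on $(-\infty,a]$, and that $\phi\leq T\phi$ and
$\psi\geq T\psi$ on $(a,\infty)$. Then $\phi\leq\psi$ everywhere.
\end{lem}

\begin{proof}
Suppose that $m:=\sup(\phi-\psi)>0$. Because $Q$ is nondecreasing and
concave with $Q(0)=0$, we have $Q(s)-Q(t)\leq Q((s-t)^{+})$ for all
$s,t\in[0,1]$. Hence, for $x>a$,
\[
  \phi(x)-\psi(x)\leq E\bigl[Q(\phi(x-X))-Q(\psi(x-X))\bigr]\leq Q(m).
\]
As $\phi-\psi\leq0$ on $(-\infty,a]$, it follows that
$m\leq Q(m)=m-h(m)$. This contradicts \eqref{eq:h}.
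\end{proof}

\subsection{Barriers}

For $c>0$ define
\[
  \phi_{c}(x)=
  \begin{cases}
    1 & \text{if } x\leq\sqrt{c},\\
    c/x^{2} & \text{if } x\geq\sqrt{c}.
  \end{cases}
\]

\begin{lem}\label{lem:barrier}
For every $c>0$,
\begin{equation}\label{eq:barrier}
  \lim_{x\to\infty}x^{4}\bigl(T\phi_{c}(x)-\phi_{c}(x)\bigr)
  =3\eta^{2}c-\tfrac12\sigma^{2}c^{2}
  =\tfrac12\sigma^{2}c\,(C-c).
\end{equation}
\end{lem}

\begin{proof}
Let $x\geq2\sqrt{c}$. Since $EX=0$, we have
$x^{4}(T\phi_{c}(x)-\phi_{c}(x))=ED_{x}$, where
\[
  D_{x}=x^{4}Q(\phi_{c}(x-X))-cx^{2}-2cxX.
\]
On the event $\{X>x/2\}$ we have $|D_{x}|\leq x^{4}+8cX^{2}$, so
\[
  E\bigl[|D_{x}|;\,X>x/2\bigr]
  \leq x^{4}P\{X>x/2\}+8cE\bigl[X^{2};\,X>x/2\bigr]\longrightarrow0
\]
by \eqref{eq:tail} and the finiteness of $EX^{2}$.

On the event $\{X\leq x/2\}$ put $r=x/(x-X)\in(0,2]$, so that
$\phi_{c}(x-X)=cr^{2}/x^{2}$. Using the identity $xr=x+Xr$ twice gives
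\[
  (xr)^{2}=x^{2}+2X(xr)+X^{2}r^{2}=x^{2}+2xX+X^{2}(2r+r^{2}).
\]
Since $Q(s)=s-h(s)$, it follows that on this event
\begin{equation}\label{eq:D}
  D_{x}=cX^{2}(2r+r^{2})-x^{4}h(cr^{2}/x^{2}).
\end{equation}
By \eqref{eq:h}, the right side is at most $8cX^{2}+8\sigma^{2}c^{2}$
in absolute value, and it converges to $3cX^{2}-\sigma^{2}c^{2}/2$ as
$x\to\infty$, because $r\to1$. Dominated convergence now yields
\eqref{eq:barrier}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

First let $0<c<C$. By Lemma~\ref{lem:barrier} there is an $a>0$ such
that $\phi_{c}\leq T\phi_{c}$ on $(a,\infty)$. The translate
$\psi(x)=u(x-a)$ equals $1$ on $(-\infty,a]$, and by \eqref{eq:fund} it
satisfies $\psi=T\psi$ on $(a,\infty)$. Lemma~\ref{lem:comparison}
gives $\phi_{c}(x)\leq u(x-a)$ for all $x$, and so
\[
  \liminf_{x\to\infty}x^{2}u(x)\geq c.
\]

Now let $c>C$. By Lemma~\ref{lem:barrier} there is an $a>0$ such that
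$\phi_{c}\geq T\phi_{c}$ on $(a,\infty)$. Choose $b>0$ so large that
$u(b)\leq\phi_{c}(a)$. By \eqref{eq:fund}, the translate
$\phi(x)=u(x+b)$ satisfies $\phi=T\phi$ on $(a,\infty)$. Moreover
$\phi\leq\phi_{c}$ on $(-\infty,a]$: for $x\leq0$ we have
$\phi_{c}(x)=1$, and for $0<x\leq a$ monotonicity gives
\[
  u(x+b)\leq u(b)\leq\phi_{c}(a)\leq\phi_{c}(x).
\]
Lemma~\ref{lem:comparison} gives $u(x+b)\leq\phi_{c}(x)$ for all $x$,
and so
\[
  \limsup_{x\to\infty}x^{2}u(x)\leq c.
\]
Letting $c\to C$ in the two bounds proves \eqref{eq:main}. \qed

\section{Complements}\label{sec:complements}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:converse}}

Assume that $x^{2}u(x)\to C$, and let $v=Q\circ u$. By \eqref{eq:h},
\begin{equation}\label{eq:v}
  x^{2}v(x)\to C \quad\text{and}\quad
  x^{4}h(u(x))\to\tfrac12\sigma^{2}C^{2}=3\eta^{2}C.
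\end{equation}
Equation \eqref{eq:fund}, which did not use \eqref{eq:tail}, says that
$Ev(x-X)-v(x)=h(u(x))$ for $x>0$. We integrate this twice. Set
$V(x)=\int_{0}^{x}(x-s)v(s)\,ds$, so that $|V(x)|\leq x^{2}/2$ and
$|V'(x)|\leq|x|$. By Taylor's formula and $EX=0$,
\begin{equation}\label{eq:F}
  F(x):=EV(x-X)-V(x)
  =E\Bigl[X^{2}\int_{0}^{1}(1-t)\,v(x-tX)\,dt\Bigr].
\end{equation}
The first expression and Fubini's theorem show that $F'$ is locally
absolutely continuous, with $F''=h\circ u$ almost everywhere on
$(0,\infty)$. The second expression and dominated convergence show that
$F(x)\to0$ as $x\to\infty$. An affine function that tends to $0$
vanishes identically, so by \eqref{eq:v},
\[
  x^{2}F(x)=x^{2}\int_{x}^{\infty}(s-x)\,h(u(s))\,ds
  \longrightarrow\tfrac12\eta^{2}C.
\]

Write $x^{2}F(x)=I+II$, by splitting the last expectation in
\eqref{eq:F} according as $X\leq2x$ or $X>2x$. Fatou's lemma and
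\eqref{eq:v} give $\liminf I\geq\eta^{2}C/2$, and therefore $II\to0$.
But if $X>2x$ and $t\geq1/2$, then $v(x-tX)=Q(1)=1-p_{0}>0$. Hence
\[
  II\geq\tfrac12(1-p_{0})\,x^{4}P\{X>2x\},
\]
and \eqref{eq:tail} follows. \qed

\subsection{Dependent Reproduction and Dispersal}

Suppose now that each particle has $N$ children, displaced from it by
$X_{1},\dots,X_{N}$, where $N$ has distribution $\{p_{k}\}$ and the
joint law of $(N;X_{1},\dots,X_{N})$ is otherwise arbitrary. This
includes the model in which children jump independently after birth.
Put $S=\sum_{i}X_{i}^{2}$, and let $B_{x}$ be the event that
$X_{i}>x/2$ for some $i$. The following extension was anticipated in
\cite{lalley-shao} and is due to Leh\'ericy \cite{lehericy}.

\begin{prop}
Suppose that $N$ has mean $1$ and variance $\sigma^{2}\in(0,\infty)$,
that $ES=\eta^{2}\in(0,\infty)$ and $E\sum_{i}X_{i}=0$, and that
$x^{4}P(B_{x})\to0$. Then \eqref{eq:main} holds.
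\end{prop}

\begin{proof}
Equation \eqref{eq:fund} now holds with
$T\phi(x)=E[1-\prod_{i}(1-\phi(x-X_{i}))]$. It suffices to check the
two lemmas for this operator, since section~\ref{sec:conclusion} then
applies unchanged.

For Lemma~\ref{lem:comparison}, let $s_{i},t_{i},m\in[0,1]$ satisfy
$s_{i}-t_{i}\leq m$, and let $U_{1},\dots,U_{k}$ be independent and
uniform on $[0,1]$. Then
\[
  \prod_{i\leq k}(1-t_{i})-\prod_{i\leq k}(1-s_{i})
  \leq P\{t_{i}<U_{i}\leq s_{i}\text{ for some } i\}
  \leq1-(1-m)^{k}.
\]
Thus $\phi-\psi\leq m$ implies $T\phi-T\psi\leq Q(m)$, which is all
that the proof used.

For Lemma~\ref{lem:barrier}, let $s_{i}=\phi_{c}(x-X_{i})$ and take
\[
  D_{x}=x^{4}\Bigl(1-\prod_{i}(1-s_{i})\Bigr)
        -\sum_{i}(cx^{2}+2cxX_{i}).
\]
Then $|D_{x}|\leq x^{4}+2cx^{2}N+cS\leq2x^{4}+c^{2}N^{2}+cS$, so
$E[|D_{x}|;B_{x}]\to0$. Off $B_{x}$, with $r_{i}=x/(x-X_{i})$, identity
\eqref{eq:D} becomes
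\[
  D_{x}=c\sum_{i}X_{i}^{2}(2r_{i}+r_{i}^{2})-x^{4}R,
  \quad\text{where}\quad
  R=\prod_{i}(1-s_{i})-1+\sum_{i}s_{i}.
\]
The Bonferroni inequalities give $0\leq R\leq\sum_{i<j}s_{i}s_{j}$, so
that $|D_{x}|\leq8cS+8c^{2}N^{2}$ off $B_{x}$. Since $x^{2}s_{i}\to c$,
expanding the product shows that $D_{x}\to3cS-c^{2}N(N-1)/2$. Dominated
convergence again yields \eqref{eq:barrier}.
\end{proof}

\end{document}
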